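\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\textsc{nil}}
\newcommand{\Cand}{\textsc{Candidate}}
\newcommand{\Alg}{\textsc{WatchGreedy}}

\title{A Short Proof that the Greedy Spanner Can Be Computed in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for the Greedy Spanner in Linear Space}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The greedy spanner of $n$ points in $\Reals^d$ has only linearly many edges, but it is defined by a pass over all pairs of points in sorted order. Alewijnse, Bouts, ten Brink and Buchin showed that it can nevertheless be computed in $O(n)$ space and $O(n^2\log^2 n)$ time, for fixed stretch factor and dimension. Their algorithm and its analysis are built on the well-separated pair decomposition.

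We give a short, self-contained proof of their theorem that uses no decomposition and has a better dependence on the stretch factor. Each point stores one candidate edge, and it considers a pair only if the number of points around it doubles at the scale of that pair. Stopping the searches of the same algorithm early lowers the running time to $O(n^2\log n)$, still in linear space.
\end{abstract}

\section{Introduction}

A graph on a set of points is a $t$-spanner if any two of the points are joined by a path at most $t$ times as long as the segment between them. Sparse spanners stand in for the complete graph in network design and in many geometric algorithms; the book~\cite{NS07} covers their constructions and uses.

The greedy spanner~\cite{ADDJS93} is obtained by going through the pairs of points from short to long, and joining a pair whenever it does not yet have a short enough path. In experiments it is much sparser and lighter than the other standard spanners~\cite{FG09}, but it is expensive to compute. Bose et al.~\cite{BCFMS10} reduced the running time from near-cubic to $O(n^2\log n)$, using quadratic space. Alewijnse, Bouts, ten Brink and Buchin~\cite{ABBB15} gave the first near-quadratic algorithm with linear space. Their main theorem states that, for fixed $d$ and $1<t<2$, the greedy spanner of $n$ points in $\Reals^d$ can be computed in
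\begin{equation}\label{eq:old}
O\left(\frac{n^2\log^2 n}{(t-1)^{3d}}+\frac{n^2\log n}{(t-1)^{4d}}\right)\text{ time and }\;O\left(\frac{n}{(t-1)^d}\right)\text{ space.}
\end{equation}
They keep a candidate edge for each pair of a well-separated pair decomposition (WSPD)~\cite{CK95}. Besides the construction of the WSPD, the proof needs three facts about it. Each pair contains at most one greedy edge~\cite{BCFMS10}, the smaller sides of the pairs have total size $O(n\log n)$~\cite{Cal95}, and the pairs satisfy a packing lemma~\cite[Lemma 11.3.4]{NS07}.

Later work has mostly aimed at speed in practice. There are fast algorithms for uniformly distributed points~\cite{ABBB17,BC17}, and for graphs that only resemble the greedy spanner~\cite{BC17,Gho26}. Closest to ours is the lazy algorithm of Bouts, ten Brink and Buchin~\cite{BBB14}, which is simple and uses linear space. Its analysis still goes through the WSPD. Its time bound is $O(n^2\log n\log\Phi)$, where $\Phi$ is the ratio of the largest to the smallest distance, so it does not give~\eqref{eq:old} on all inputs.

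We prove~\eqref{eq:old}, with a factor $(t-1)^{-d}$ to spare in the running time, by an algorithm that consists of a single loop over an array of $n$ candidates. The WSPD and the three facts above are not needed. Apart from sorting and Dijkstra's algorithm, the proof uses only the triangle inequality and a comparison of volumes.

The method rests on one rule. A point $u$ \emph{watches} a pair $\{u,v\}$ of length $r$ if the ball of radius $2r$ around $u$ holds at least twice as many points as the ball of radius $r/2$. Every pair is watched by one of its endpoints, so no edge is missed. The number of points around $u$ can double only $\log_2 n$ times, so $u$ has little to do. The same doubling makes the sizes of the balls that $u$ must search grow geometrically. This yields $O(n^2\log n)$ time in linear space, a combination for which we know no earlier reference.

Several ingredients come from earlier work. Bounding the number of shortest path computations at one scale by packing, and truncating these computations, are ideas of~\cite{BCFMS10}. Storing candidates instead of distances, and searching from the smaller side of a pair, are ideas of~\cite{ABBB15}. Attaching the candidates to points and refreshing them lazily follows~\cite{BBB14}. Charging a scale to the growth of a ball is familiar from metric embeddings~\cite{FRT04}. Our contribution is the watching rule and the analysis that it allows.

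Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:properties} proves the two properties that we need. Section~\ref{sec:algorithm} gives the algorithm and completes the proof of~\eqref{eq:old}. Section~\ref{sec:faster}, which is not needed for that proof, removes a logarithmic factor.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $V$ is a set of $n\ge2$ points in $\Reals^d$, the dimension $d$ is constant, and $t>1$. We work in the real RAM. A \emph{pair} consists of two distinct points of $V$, and the \emph{length} of $\{u,v\}$ is the Euclidean distance $|uv|$. Pairs are totally ordered by length, with ties broken by any fixed rule that takes constant time. The words \emph{first}, \emph{earlier} and \emph{later}, applied to pairs, refer to this order.

Given an edge set $E$, let $\delta(u,v)$ be the distance from $u$ to $v$ in $(V,E)$, with edges weighted by their lengths. The pair $\{u,v\}$ is \emph{closed} if $\delta(u,v)\le t|uv|$, and \emph{open} otherwise. Adding edges never reopens a pair. The greedy algorithm leaves each pair closed once it has visited it, so it can be stated as follows:
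\begin{quote}
Start with $E=\emptyset$. While some pair is open, add the first open pair to $E$.
\end{quote}
The resulting graph is the \emph{greedy spanner}.

We run Dijkstra's algorithm with a Fibonacci heap~\cite{FT87}. In a graph of maximum degree at most $\Delta$, it takes $O(n)$ time to initialize and $O(\log n+\Delta)$ amortized time for each vertex that it settles. It uses $O(n)$ working space.

\begin{fact}\label{fact:volume}
In an $m$-dimensional normed space, a ball of radius $R$ contains at most $(1+2R/\rho)^m$ points with pairwise distances greater than $\rho$.
\end{fact}
\begin{proof}
The balls of radius $\rho/2$ around the points are disjoint and lie in a ball of radius $R+\rho/2$. Compare volumes.\qed
\end{proof}

We will use the constants
\[
\eps=1-1/t,\qquad \Delta=(1+2/\eps)^d,\qquad K=\bigl\lfloor(1+16t/\eps)^{2d}\bigr\rfloor+1 .
\]
For $t\le2$ we have $\Delta=O((t-1)^{-d})$ and $K=O((t-1)^{-2d})$.

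\section{Properties of the greedy spanner and of watched pairs}\label{sec:properties}

The first property says that greedy edges cannot crowd together. Statements of this kind are standard~\cite{ADDJS93,NS07,Smi09}; we include a proof.

\begin{lemma}\label{lem:sparse}
The greedy spanner has the following properties.
\begin{enumerate}
\item[(a)] Every vertex has degree at most $\Delta$.
\item[(b)] For any $u\in V$ and $r>0$, fewer than $K$ edges have length at least $r$ and both endpoints within distance $4tr$ of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{a,b\}$ and $\{a',b'\}$ be edges, added in this order, so $|ab|\le|a'b'|$. Then
\begin{equation}\label{eq:gap}
t|a'a|+|ab|+t|bb'|>t|a'b'| .
\end{equation}
Suppose not. Then $|a'a|$ and $|bb'|$ are both less than $|a'b'|$. So just before $\{a',b'\}$ was added, we had $\delta(a',a)\le t|a'a|$ and $\delta(b,b')\le t|bb'|$. The route through $a$ and $b$ shows that $\{a',b'\}$ was closed, a contradiction.

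(a) Suppose $a=a'$, and let $x$ be the point of the segment $ab'$ with $|ax|=|ab|$. Substituting $|bb'|\le|bx|+|ab'|-|ab|$ in~\eqref{eq:gap} gives $|bx|>\eps|ab|$. Hence the unit vectors along the edges at $a$ are more than $\eps$ apart. Apply Fact~\ref{fact:volume} with $R=1$ and $\rho=\eps$.

(b) Since $|ab|\le|a'b'|$, inequality~\eqref{eq:gap} gives $|aa'|+|bb'|>\eps|a'b'|$. Orient the edges in question arbitrarily, and view them as points of $\Reals^d\times\Reals^d$ with the norm $\|(x,y)\|=|x|+|y|$. They are more than $\eps r$ apart and lie within distance $8tr$ of $(u,u)$. Apply Fact~\ref{fact:volume} with $R=8tr$ and $\rho=\eps r$.\qed
\end{proof}

The second property divides the pairs among the points. For $r>0$, let $N_u(r)$ be the number of points of $V$ at distance less than $r$ from $u$, including $u$ itself. We say that $u$ \emph{watches} the pair $\{u,v\}$ if
\[
N_u(2|uv|)\;\ge\;2\,N_u(|uv|/2).
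\]
This condition does not depend on $E$.

\begin{observation}\label{obs:watch}
Every pair is watched by at least one of its endpoints.
\end{observation}
\begin{proof}
Let $r=|uv|$, and name the endpoints so that $N_u(r/2)\le N_v(r/2)$. The open balls of radius $r/2$ around $u$ and $v$ are disjoint, and both lie in the open ball of radius $2r$ around $u$. So $N_u(2r)\ge N_u(r/2)+N_v(r/2)\ge2N_u(r/2)$.\qed
\end{proof}

\section{Algorithm}\label{sec:algorithm}

The procedure $\Cand(u)$ returns the first open pair that $u$ watches, or $\nil$ if there is none. It runs Dijkstra's algorithm from $u$ to see which pairs $\{u,v\}$ are open. It then sorts the distances from $u$, and decides with two binary searches per pair which of them $u$ watches. It stores nothing between calls.

The algorithm keeps one such \emph{candidate} $c[u]$ for each point $u$. A candidate may become closed while it waits, and we notice this only when its turn comes.

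\medskip
\noindent\begin{minipage}{\textwidth}
\textbf{Algorithm} $\Alg(V,t)$
\begin{tabbing}
00.\ \=\qquad\=\kill
1.\>$E\gets\emptyset$, and $c[u]\gets\Cand(u)$ for every $u\in V$\\
2.\>\textbf{while} some candidate is not $\nil$\\
3.\>\>select a point $u$ whose candidate $c[u]$ is first among all candidates\\
4.\>\>\textbf{if} $c[u]$ is open \textbf{then} add $c[u]$ to $E$\\
5.\>\>$c[u]\gets\Cand(u)$\\
6.\>\textbf{return} $E$
\end{tabbing}
\end{minipage}
\medskip

\noindent A \emph{round} is one execution of lines 3--5. Its \emph{selected pair} is the value of $c[u]$ on line~3.

\begin{theorem}\label{thm:correct}
Algorithm $\Alg$ returns the greedy spanner. The lengths of the selected pairs never decrease from one round to the next.
\end{theorem}
\begin{proof}
Regard $\nil$ as later than every pair. No open pair watched by $u$ is earlier than $c[u]$: this holds when $c[u]$ is computed, and it stays true because pairs never reopen. The selected pair is closed after line~4, so line~5 replaces it by a strictly later value. Hence the algorithm terminates, and the first of the candidates never moves back. This gives the second claim.

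By Observation~\ref{obs:watch}, every open pair is watched by some point. So no open pair is earlier than the selected pair, and any pair added on line~4 is the first open pair. For the same reason, no pair is open once all candidates are $\nil$. The algorithm therefore makes exactly the additions of the greedy algorithm.\qed
\end{proof}

It remains to count the rounds. We show that the candidates of a point cannot stay at one scale for long, and then apply the watching rule.

\begin{lemma}\label{lem:count}
Let $p_1,\dots,p_k$ be the successive candidates of a point $u$, other than $\nil$, and let $r_1\le\dots\le r_k$ be their lengths. For $1\le j\le k-K$,
\begin{equation}\label{eq:double}
r_{j+K}>4r_j\qquad\text{and}\qquad N_u(r_{j+K}/2)\ge2N_u(r_j/2).
\end{equation}
Consequently $k\le K(1+\log_2 n)$.
\end{lemma}
\begin{proof}
Let $T_i$ be the round that selects $u$ with candidate $p_i$. For $i\ge2$, the pair $p_i$ is open at the end of $T_{i-1}$, when it is computed, and closed at the end of $T_i$. So its endpoints are joined by a path of length at most $tr_i$ that contains an edge $e_i$ added after $T_{i-1}$ and no later than $T_i$. These ranges of rounds are disjoint, so the edges $e_i$ are distinct. Both endpoints of $e_i$ are within distance $tr_i$ of $u$, because the path starts at $u$. Its length is at least $r_{i-1}$ by Theorem~\ref{thm:correct}, because it was selected after $T_{i-1}$.

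If $r_{j+K}\le4r_j$, then the $K$ edges $e_{j+1},\dots,e_{j+K}$ contradict Lemma~\ref{lem:sparse}(b) with $r=r_j$. Hence $r_{j+K}>4r_j$. Since $u$ watches $p_j$, it follows that
\[
N_u(r_{j+K}/2)\ge N_u(2r_j)\ge2N_u(r_j/2).
\]
The values of $N_u$ lie between $1$ and $n$, so $\lfloor(k-1)/K\rfloor\le\log_2 n$.\qed
\end{proof}

\begin{theorem}\label{thm:main}
For $1<t\le2$, algorithm $\Alg$ computes the greedy spanner in
\[
O\left(\frac{n^2\log^2 n}{(t-1)^{2d}}+\frac{n^2\log n}{(t-1)^{3d}}\right)\text{ time and }\;O\left(\frac{n}{(t-1)^d}\right)\text{ space.}
\]
For every fixed $t>1$, it takes $O(n^2\log^2n)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:count} there are at most $Kn(1+\log_2n)$ rounds. A round consists of a scan of the array $c$, a run of Dijkstra's algorithm for line~4, and a call of $\Cand$. By Lemma~\ref{lem:sparse}(a), it takes $O(n(\log n+\Delta))$ time. Each of the $n$ calls on line~1 obeys the same bound. The total time is $O(Kn^2\log n\,(\log n+\Delta))$.

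The algorithm stores at most $\Delta n/2$ edges, $n$ candidates, and $O(n)$ working space that it reuses. Substituting the values of $K$ and $\Delta$ gives the stated bounds, and Theorem~\ref{thm:correct} gives correctness.\qed
\end{proof}

This proves~\eqref{eq:old}. Note that the space used in addition to the output is $O(n)$, whatever the value of $t$.

\section{Making the algorithm faster}\label{sec:faster}

Each round above sorts and searches all of $V$, although only the points near $u$ matter. We now stop both computations early. The candidates and the rounds stay the same, so Theorem~\ref{thm:correct} and Lemma~\ref{lem:count} still apply.

\subsection{Stopping the searches early}

To test whether a pair $\{u,v\}$ of length $r$ is open, run Dijkstra's algorithm from $u$ until no key of value at most $tr$ is left. The pair is open exactly if $v$ has not been settled. We use this test on line~4.

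The procedure $\Cand(u)$ now puts the pairs containing $u$ in a binary heap, in $O(n)$ time, and examines them in order. To examine a pair of length $r$, it first moves all remaining pairs shorter than $2r$ from the heap to the end of a sorted array. Two binary searches in this array decide whether $u$ watches the pair. It then resumes a single run of Dijkstra's algorithm from $u$, up to the value $tr$, to decide whether the pair is open. It returns at the first pair that is both watched and open.

If the call returns a pair of length $r$, then every point that it has extracted, examined or settled is at distance less than $2tr$ from $u$. So the call takes
\begin{equation}\label{eq:cost}
O\bigl(n+N_u(2tr)(\log n+\Delta)\bigr)
\end{equation}
time. The same bound covers lines 3 and~4 of the round that later selects $u$ with this candidate. Each point also makes one call that returns $\nil$, which takes $O(n(\log n+\Delta))$ time.

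\subsection{Summing over the candidates}

\begin{theorem}\label{thm:fast}
With early stopping, and for $1<t\le2$, algorithm $\Alg$ computes the greedy spanner in
\[
O\left(\frac{n^2\log n}{(t-1)^{2d}}+\frac{n^2}{(t-1)^{3d}}\right)\text{ time and }\;O\left(\frac{n}{(t-1)^d}\right)\text{ space.}
\]
For every fixed $t>1$, it takes $O(n^2\log n)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
Fix $u$ and use the notation of Lemma~\ref{lem:count}. By~\eqref{eq:double}, the numbers $N_u(r_j/2)$ at least double along each residue class of $j$ modulo $K$. They are at most $n$, so their sum over all $j$ is at most $2Kn$.

Let $m=\lceil\log_4(4t)\rceil$, which equals $2$ for $t\le2$. For $j\le k-mK$, we get $2tr_j\le r_{j+mK}/2$ from~\eqref{eq:double}. Bounding each of the at most $mK$ remaining terms by $n$, we obtain
\[
\sum_{j=1}^k N_u(2tr_j)\;\le\;mKn+\sum_{j=1}^k N_u(r_j/2)\;\le\;(m+2)Kn .
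\]
Now sum~\eqref{eq:cost} over the $k=O(K\log n)$ candidates of $u$, and add the call that returns $\nil$. The time spent on $u$ is $O(mKn(\log n+\Delta))$. Summing over $u$ gives the time bound. The space usage is unchanged.\qed
\end{proof}

\section{Conclusion}

The greedy spanner can be computed in linear space and near-quadratic time with one lazily refreshed candidate per point, provided that each point ignores the scales at which its neighbourhood does not double. This gives a short proof of the theorem of Alewijnse et al.~\cite{ABBB15}. With early stopping, it matches the $O(n^2\log n)$ time of Bose et al.~\cite{BCFMS10} for points in $\Reals^d$.

We have not implemented the algorithm, and make no claim about its speed in practice. Whether the greedy spanner of an arbitrary planar point set can be computed in subquadratic time, a question raised in~\cite{ABBB15}, is not answered here.

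\begin{thebibliography}{99}

\bibitem{ABBB15}
S.~P.~A. Alewijnse, Q.~W. Bouts, A.~P. ten Brink, and K.~Buchin.
Computing the greedy spanner in linear space.
\emph{Algorithmica}, 73(3):589--606, 2015. arXiv:1306.4919.

\bibitem{ABBB17}
S.~P.~A. Alewijnse, Q.~W. Bouts, A.~P. ten Brink, and K.~Buchin.
Distribution-sensitive construction of the greedy spanner.
\emph{Algorithmica}, 78(1):209--231, 2017. arXiv:1401.1085.

\bibitem{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput. Geom.}, 9:81--100, 1993.

\bibitem{BC17}
G.~Bar-On and P.~Carmi.
$\delta$-Greedy $t$-spanner.
arXiv:1702.05900, 2017.

\bibitem{BCFMS10}
P.~Bose, P.~Carmi, M.~Farshi, A.~Maheshwari, and M.~Smid.
Computing the greedy spanner in near-quadratic time.
\emph{Algorithmica}, 58(3):711--729, 2010.

\bibitem{BBB14}
Q.~W. Bouts, A.~P. ten Brink, and K.~Buchin.
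A framework for computing the greedy spanner.
In \emph{30th Sympos. Computational Geometry}, pages 11--19. ACM, 2014.

\bibitem{Cal95}
P.~B. Callahan.
\emph{Dealing with Higher Dimensions: The Well-Separated Pair Decomposition and Its Applications}.
PhD thesis, Johns Hopkins University, 1995.

\bibitem{CK95}
P.~B. Callahan and S.~R. Kosaraju.
A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields.
\emph{J. ACM}, 42(1):67--90, 1995.

\bibitem{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. System Sci.}, 69(3):485--497, 2004.

\bibitem{FG09}
M.~Farshi and J.~Gudmundsson.
Experimental study of geometric $t$-spanners.
\emph{ACM J. Experimental Algorithmics}, 14, 2009.

\bibitem{FT87}
M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
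\emph{J. ACM}, 34(3):596--615, 1987.

\bibitem{Gho26}
A.~Ghosh.
Constructing doppelg\"angers of greedy geometric spanners in practice.
In \emph{42nd Sympos. Computational Geometry}, volume 367 of \emph{LIPIcs}, article 53, 2026.

\bibitem{NS07}
G.~Narasimhan and M.~Smid.
\emph{Geometric Spanner Networks}.
Cambridge University Press, 2007.

\bibitem{Smi09}
M.~Smid.
The weak gap property in metric spaces of bounded doubling dimension.
In \emph{Efficient Algorithms}, volume 5760 of \emph{LNCS}, pages 275--289. Springer, 2009.

\end{thebibliography}

\end{document}
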